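\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\ro}{\mathfrak{o}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Invariant measures and the homology classes of Poisson transversals}
\author{Claude}
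\date{Autonomous unpublished manuscript}

\begin{abstract}
Frejlich and M\u{a}rcu\c{t} showed that compact Poisson transversals in unimodular Poisson manifolds are homologically non-trivial. We replace the invariant density by an arbitrary invariant measure, and prove a converse after taking products with symplectic manifolds. In particular, a compact Poisson manifold $M$ has an invariant probability measure if and only if $M\times\R^6$ has no null-homologous compact Poisson transversal which meets all leaves. Without the second factor this is false. We also determine the classes of all compact Poisson transversals meeting all leaves in products of $M$ with symplectic manifolds: they are exactly the classes which are positive on the invariant measures.
\end{abstract}
\maketitle
\tableofcontents

\subsection{Introduction}

A submanifold of a Poisson manifold is a Poisson transversal if it is transverse to the leaves and cuts out a symplectic submanifold of each of them. We call it \textbf{complete} if it meets every leaf. Following Frejlich and M\u{a}rcu\c{t} \cite{FM}, a Poisson manifold has the \textbf{HNPT property} if none of its nonempty compact Poisson transversals is null-homologous. Their main theorem \cite[Theorem 1]{FM} establishes this property for unimodular Poisson manifolds, that is, in the presence of a smooth positive density preserved by all Hamiltonian flows. The other criteria in \cite{FM} are also sufficient conditions. The aim of this paper is to turn the main theorem into a necessary and sufficient one.

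The first step is to allow singular measures: a compact Poisson transversal which meets the support of an invariant measure pairs positively with that measure, and so is not null-homologous (Theorem \ref{thm:measure}). Our main results go in the opposite direction, and make no regularity assumption on the Poisson structure. A compact Poisson manifold $M$ has an invariant probability measure if and only if all complete compact Poisson transversals of $M\times \R^6$ are homologically non-trivial (Theorem \ref{thm:converse}). The same statement for $M$ itself is false, already in dimension four (Proposition \ref{pro:example}). The inequalities of Theorem \ref{thm:measure} are the \emph{only} constraints on the classes of complete compact Poisson transversals in products of $M$ with symplectic manifolds (Theorem \ref{thm:cone}). From this we deduce an exact criterion, in terms of invariant measures, for the stable non-triviality of a compact Poisson transversal in an arbitrary Poisson manifold (Theorem \ref{thm:general}).

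For a regular foliation and a transversal of complementary dimension, Theorem \ref{thm:measure} belongs to the classical theory of Plante \cite{Plante} and Ruelle--Sullivan \cite{RS}; see \cite{CM} for the corresponding currents on Lie groupoids. Our use of the Hahn--Banach theorem is Sullivan's \cite{Sullivan}. It produces only functions, and the work lies in converting these into submanifolds. We do this with a variant of Thurston's construction \cite{Thurston} in which the fibre is a surface whose total area may be zero or negative (Lemma \ref{lem:surface}), followed by blow-ups. The realization of homology classes by symplectic submanifolds was studied by L\^e \cite{Le} and Li \cite{Li}. The form of Theorem \ref{thm:converse} was suggested by the existence of traces on stably finite, unital, exact $C^*$-algebras \cite{Haagerup}, but no operator algebras are used.

\subsection{Conventions}

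Manifolds have no boundary and are of pure dimension, but need not be connected. Coefficients are real unless we say otherwise.

A submanifold $X$ of a Poisson manifold $(M^m,\pi)$ is a Poisson transversal exactly when $\pi$ is non-degenerate on its conormal bundle. In that case $X$ inherits a Poisson structure $\pi_X$, and its normal bundle $NX$ is a symplectic vector bundle, of rank $2q$ say. In particular $X$ is cooriented. If $X$ is compact, it therefore has a class and a Poincar\'e dual
\[[X]\in H_{m-2q}(M,\ro_M),\qquad \PD[X]\in H^{2q}_c(M),\]
where $\ro_M$ is the orientation bundle \cite[Appendix A]{FM}. A Poisson transversal of $X$ is also one of $M$, and the normal bundles add.

We call $X$ \textbf{framed} if $NX$ is trivial as a symplectic vector bundle. We need the following case of the normal form theorem \cite[Theorem 1]{PT1}:

\medskip
\noindent\textbf{(NF)} \emph{If $X$ is framed, then a neighborhood of $X$ in $M$ is Poisson diffeomorphic, relative to $X$, to a neighborhood of $X\times\{0\}$ in the product $X\times \R^{2q}$.}
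\medskip

Signs are fixed by letting $\partial_x\wedge\partial_y$ correspond to $\dd x\wedge \dd y$. For a form $\beta$ of mixed degree, let $\langle\beta,e^{\pi}\rangle=\sum_q\langle \beta_{2q},\pi^q\rangle/q!$, so that
\[\langle \dd f_1\wedge\ldots\wedge \dd f_{2q},e^{\pi}\rangle=\mathrm{Pf}(\{f_i,f_j\}).\]
On a leaf $(S,\omega_S)$, with Liouville form $\vol_S=(e^{\omega_S})_{\mathrm{top}}$, we then have
\begin{equation}\label{eq:top}
(\beta|_S\wedge e^{\omega_S})_{\mathrm{top}}=\langle\beta,e^{\pi}\rangle\,\vol_S.
\end{equation}
The letter $N$ on its own always stands for a connected symplectic manifold $(N,\omega_N)$. The Fubini--Study form $\omega_{\FS}$ gives area one to a line, and $\CP^n_k$ denotes $(\CP^n,\omega_{\FS}/k)$, for a positive integer $k$.

\subsection{Invariant measures}

\begin{definition}
An \textbf{invariant measure} on $(M,\pi)$ is a non-negative Radon measure $\mu$ such that $\int\{f,g\}\,\dd\mu=0$ for all $f\in C_c^{\infty}(M)$ and $g\in C^{\infty}(M)$.
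\end{definition}

These are also known as positive Poisson traces \cite{DW}. They are the measures preserved by the flows of compactly supported Hamiltonians, so their supports are unions of leaves. For compact $M$, we write $\Prob(M)$ for the set of invariant probability measures. It is convex and weak-$*$ compact, and it may be empty.

\begin{lemma}\label{lem:closed}
If $\mu$ is an invariant measure, then $\beta\mapsto\int\langle\beta,e^{\pi}\rangle\,\dd\mu$ descends to a linear map
\[\tau_{\mu}:H^{\ev}_c(M)\longrightarrow\R.\]
\end{lemma}
\begin{proof}
It suffices to show that the integral vanishes for $\beta=\dd f_1\wedge\ldots\wedge\dd f_{2q}$, with $f_1$ compactly supported. Let $P_j$ be the Pfaffian of the matrix of brackets with the indices $1$ and $j$ deleted. Then
\[\langle\beta,e^{\pi}\rangle=\sum_{j\geq2}(-1)^j\{f_1,f_j\}P_j=\sum_{j\geq2}(-1)^j\{f_1P_j,f_j\}-f_1\sum_{j\geq2}(-1)^j\{P_j,f_j\}.\]
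The first sum on the right has integral zero. The second is zero if $q=1$. If $q>1$, it is a multiple of the total antisymmetrization of
\[\{\{f_2,f_3\},f_4\}\{f_5,f_6\}\cdots\{f_{2q-1},f_{2q}\},\]
which vanishes by the Jacobi identity.
\end{proof}

\begin{lemma}\label{lem:product}
The invariant measures on $M\times N$ are the products $\mu\otimes\vol_N$, with $\mu$ invariant on $M$. If $M$ and $N$ are compact, and $\pr_!$ denotes integration over $N$, then
\begin{equation}\label{eq:product}
\tau_{\mu\otimes\vol_N}(c)=\tau_{\mu}\big(\pr_!(e^{\omega_N}c)\big),\qquad c\in H^{\ev}(M\times N).
\end{equation}
\end{lemma}
\begin{proof}
Such products are invariant by Fubini's theorem. Conversely, let $\widetilde\mu$ be invariant, and fix $\varphi\in C_c^{\infty}(M)$. The functional $\psi\mapsto\int\varphi\psi\,\dd\widetilde\mu$ on $C_c^{\infty}(N)$ vanishes on brackets, because $\varphi\{\psi_1,\psi_2\}=\{\varphi\psi_1,\psi_2\}$. On a connected symplectic manifold, brackets of compactly supported functions span the compactly supported functions of integral zero. Hence $\int\varphi\psi\,\dd\widetilde\mu=\mu(\varphi)\int\psi\,\vol_N$ for a functional $\mu$, which is positive and invariant because $\widetilde\mu$ is. Finally, (\ref{eq:product}) follows from (\ref{eq:top}) on $N$ when $c$ is a product of classes on the two factors, and such classes span.
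\end{proof}

We can now remove the smoothness and positivity assumptions from \cite[Theorem 1]{FM}.

\begin{theorem}\label{thm:measure}
If a compact Poisson transversal $X\subset M$ meets the support of an invariant measure $\mu$, then $\tau_{\mu}(\PD[X])>0$. In particular, $[X]\neq0$.
\end{theorem}
\begin{proof}
Let $2q$ be the codimension of $X$; the case $q=0$ is clear. Identify a tubular neighborhood of $X$ with $NX$, choose a fibre metric, and put $U_t=\{|v|\leq t\}$. Below, $C$ is a large constant and $t>0$ is small.

Small open subsets $V\subset X$ are framed. By (NF) and Lemma \ref{lem:product}, each point of $X$ has a neighborhood $V\times B$, with $B\subset\R^{2q}$ a ball, in which $X=V\times\{0\}$ and $\mu=\mu_V\otimes\vol_B$. Using one such neighborhood at a point of $X\cap\supp(\mu)$ for the lower bound, and finitely many for the upper bound, we get
\[C^{-1}t^{2q}\leq\mu(U_t)\leq Ct^{2q}.\]

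The restriction of a Thom form to the fibres can be prescribed, subject to having integral one, by adding an exact form. So we can represent $\PD[X]$ by a form $\eta$ supported in $U_1$ whose restriction to the fibres is non-negative, and positive on $U_{1/2}$. Its pullback $\eta_t$ by $v\mapsto v/t$ represents the same class. In a local trivialization, the terms of $\eta_t$ with $j$ vertical differentials are $O(t^{-j})$. The purely vertical component of $\pi^q$ is positive along $X$, by the definition of the coorientation. Therefore
\[\tau_{\mu}(\PD[X])=\int\langle\eta_t,e^{\pi}\rangle\,\dd\mu\geq C^{-1}t^{-2q}\mu(U_{t/2})-Ct^{1-2q}\mu(U_t),\]
and the right side is positive for small $t$.
\end{proof}

The union of the leaves which meet a Poisson transversal is open. Hence:

\begin{corollary}\label{cor:dense}
If the supports of the invariant measures of $M$ have dense union, then $M$ has the HNPT property.
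\end{corollary}

This contains Theorem 1, Theorem 3 and Corollary 1 of \cite{FM}. One uses, respectively, an invariant density, the Liouville measures of the closed leaves, and the push-forward of the Liouville measure under a proper symplectic realization.

\begin{example}[Singular measures]
There are smooth circle diffeomorphisms $\phi$ with irrational rotation number whose unique invariant probability measure is singular \cite{Arnold}. Consider the flat circle bundle over a symplectic $2$-torus with holonomies $\phi$ and $\mathrm{id}$. Its Poisson structure is not unimodular, and all of its leaves are dense, but Corollary \ref{cor:dense} applies to it.
\end{example}

\subsection{Poisson cycles}\label{sec:cycles}

Let $P$ be a compact Poisson manifold. It is convenient to describe the Poisson transversals of the products $P\times N$ without referring to $N$.

\begin{definition}
A \textbf{cycle} over $P$ is a triple $(Z,f,\sigma)$, where $Z$ is a compact manifold, $f:Z\to P$ is transverse to the leaves, and $\sigma$ is a closed $2$-form on $Z$ such that $f^*\omega_S+\sigma$ is symplectic on $f^{-1}(S)$ for every leaf $S$. It is \textbf{complete} if $f(Z)$ meets every leaf.
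\end{definition}

If $(f,h):Z\to P\times N$ is an embedding, then its image is a Poisson transversal if and only if $(Z,f,h^*\omega_N)$ is a cycle.

\begin{lemma}\label{lem:embed}
Every cycle arises in this way, with $N$ compact. If $[\sigma]$ is rational, one can take $N=\CP^n_k$ for some $n$ and $k$.
\end{lemma}
\begin{proof}
By Tischler's theorem \cite[Theorem A]{Tischler}, a closed $2$-form with integral periods on a compact manifold is the pullback of $\omega_{\FS}$ by a map to some $\CP^n$. This map can be taken to be an embedding: combine it, through the Segre embedding, with an embedding of $Z$ into a Lagrangian $\mathbb{RP}^l\subset\CP^l$. This proves the second claim. In general, write $\sigma=\sum a_i\sigma_i$, with $a_i>0$ and $\sigma_i$ closed with integral periods, and take $N=\prod(\CP^{n_i},a_i\omega_{\FS})$.
\end{proof}

Thus $Z$ is a Poisson manifold, whose leaves are the components of the symplectic manifolds $f^{-1}(S)$. Its coorientation in $P\times N$ gives an isomorphism $\ro_Z\simeq f^*\ro_P$. This does not depend on the embedding, since it is determined by the symplectic orientations of $f^{-1}(S)$ and $S$ and by the identification of their normal spaces under $f$. Push-forward in twisted homology and Poincar\'e duality then give a Gysin map $f_!:H^{\ev}(Z)\to H^{\ev}(P)$, which preserves rational classes. The \textbf{class} of the cycle is
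\[\cl(Z):=f_!(e^{\sigma})\in H^{\ev}(P).\]

For a compact Poisson transversal $Y\subset P\times N$, the class $\cl(Y)$ is Poincar\'e dual to $\pr_*(e^{\omega_N}\cap[Y])$. If $N$ is compact, this reads $\cl(Y)=\pr_!(e^{\omega_N}\PD[Y])$. If $N=\CP^n_k$, no information about $[Y]$ is lost, because the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
[Y]=\sum_j j!\,k^j\,A_j\times[\CP^j],
\end{equation}
where $A_j$ is the component in $H_{\dim Y-2j}(P,\ro_P)$ of the Poincar\'e dual of $\cl(Y)$.

We will use four operations on cycles.
\begin{itemize}
\item \emph{Composition.} If $(Z',f',\sigma')$ is a cycle over $Z$, of class $c\in H^{\ev}(Z)$, then $(Z',f\circ f',\sigma'+f'^*\sigma)$ is a cycle over $P$, of class $f_!(e^{\sigma}c)$.
\item \emph{Scaling.} Taking the product of $Z$ with a $2$-sphere of area $t>0$ multiplies the class by $t$.
\item \emph{Sum.} Nonempty cycles have dimension of the same parity as $P$. After equalizing dimensions by spheres of area one, we can take disjoint unions, and the classes add.
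\item \emph{Perturbation.} If $\sigma'$ is closed and $C^0$-small, then $(Z,f,\sigma+\sigma')$ is a cycle with the same Gysin map. Indeed, by (\ref{eq:top}) the leafwise volume forms are multiplied by $\langle e^{\sigma'},e^{\pi_Z}\rangle$, which is close to $1$.
\end{itemize}

Define the \textbf{positive cone} of $P$ by
\[\K(P):=\{c\in H^{\ev}(P)\ :\ \tau_{\mu}(c)>0\ \textrm{ for all }\mu\in\Prob(P)\}.\]
It is open, because $\Prob(P)$ is compact. It is all of $H^{\ev}(P)$ if $\Prob(P)=\varnothing$.

\begin{lemma}\label{lem:positive}
The class of a complete cycle over $P$ lies in $\K(P)$.
\end{lemma}
\begin{proof}
Embed the cycle $Z$ in $P\times N$, with $N$ compact, and let $\mu\in\Prob(P)$. Since $Z$ is complete, it meets $\supp(\mu)\times N$. By (\ref{eq:product}) and Theorem \ref{thm:measure},
\[\tau_{\mu}(\cl(Z))=\tau_{\mu\otimes\vol_N}(\PD[Z])>0.\qedhere\]
\end{proof}

\subsection{Poisson manifolds without invariant measures}

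We continue to assume that $P$ is compact. The following is Sullivan's duality argument \cite{Sullivan} in our setting.

\begin{lemma}\label{lem:HB}
Let $\varphi\in C^{\infty}(P)$ satisfy $\int\varphi\,\dd\mu>0$ for all $\mu\in\Prob(P)$. Then there is a finite sum of brackets $u=\sum\{f_i,g_i\}$ such that $\varphi+u>0$ everywhere.
\end{lemma}
\begin{proof}
Let $\mathcal{B}\subset C^0(P)$ be the span of the brackets. If $\varphi+\mathcal{B}$ misses the open cone of positive functions, then the Hahn--Banach theorem gives a non-zero continuous functional which is non-negative on that cone and non-positive on $\varphi+\mathcal{B}$. It must vanish on $\mathcal{B}$. After normalization it is therefore a measure $\mu\in\Prob(P)$ with $\int\varphi\,\dd\mu\leq0$, contrary to the hypothesis.
\end{proof}

The next lemma is the main construction of the paper. Each bracket is assigned a handle of a surface $\Sigma$, and contributes to the leafwise volume of $P\times\Sigma$ as if it were additional area of $\Sigma$.

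\begin{lemma}\label{lem:surface}
Let $s\in\R$, $\theta\in(0,1)$, $u=\sum_{i=1}^r\{f_i,g_i\}$ and $\chi\in C^{\infty}(P)$, and assume that
\[0<\chi\leq s+u.\]
Let $\Sigma$ be a closed oriented surface of genus $r$, with an area form $a$ of total area one, and let $\Delta\subset\Sigma$ be a closed disc of area $\theta$. For all small $\eps>0$ there is a cycle $(P\times\Sigma,\pr,\sigma)$ over $P$ such that:
\begin{enumerate}[(a)]
\item $\sigma=\eps^2s\,b+\dd\lambda$, where $b\in\Omega^2(\Sigma)$ has integral one, and $\lambda=(\lambda_x)_{x\in P}$ is a smooth family of $1$-forms on $\Sigma$ of size $O(\eps)$;
\item the induced orientation of $\Sigma$ is the given one, so that the class of the cycle is $\eps^2s$;
\item if $\chi$ is constant on an open set $V\subset P$, then $\sigma=\eps^2\chi\, a$ on $V\times\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the following forms, all with compact support in $\Sigma\setminus\Delta$:
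\begin{itemize}
\item closed $1$-forms $\alpha_i,\beta_i$ with $\int\alpha_i\wedge\beta_i=1$, supported in the $i$-th of $r$ disjoint handles;
\item a $2$-form $b\geq0$ with integral one;
\item $1$-forms $\gamma_i$ with $\dd\gamma_i=b-\alpha_i\wedge\beta_i$, which exist because $H^2_c(\Sigma\setminus\Delta)=\R$.
\end{itemize}
Choose also $\gamma_0\in\Omega^1(\Sigma)$ with $\dd\gamma_0=a-b$. Writing $u_i=\{f_i,g_i\}$, define
\[\lambda=\eps\sum_{i=1}^r(g_i\alpha_i+f_i\beta_i)+\eps^2\Big(\chi\gamma_0+\sum_{i=1}^ru_i\gamma_i\Big),\qquad\sigma=\eps^2s\,b+\dd\lambda.\]
Properties (a) and (c) are immediate. With respect to the product $P\times\Sigma$, the form $\sigma$ has no component of type $(2,0)$, and its other components satisfy
\begin{align*}
\sigma^{0,2}&=\eps^2\Big(\chi a+(s+u-\chi)b-\sum u_i\,\alpha_i\wedge\beta_i\Big),\\
\sigma^{1,1}&=\eps\sum(\dd g_i\wedge\alpha_i+\dd f_i\wedge\beta_i)+O(\eps^2),\\
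\tfrac12(\sigma^{1,1})^2&=\eps^2\sum\dd f_i\wedge\dd g_i\wedge\alpha_i\wedge\beta_i+O(\eps^3).
\end{align*}
The part of $e^{\sigma}$ of degree two along $\Sigma$ is $\sigma^{0,2}+\frac12(\sigma^{1,1})^2$. So, for any leaf $S$ of $P$, formula (\ref{eq:top}) gives on $S\times\Sigma$:
\begin{align*}
(e^{\omega_S+\sigma})_{\mathrm{top}}&=\vol_S\wedge\Big(\sigma^{0,2}+\big\langle\tfrac12(\sigma^{1,1})^2,\pi\big\rangle\Big)\\
&=\eps^2\,\vol_S\wedge\Big(\chi a+(s+u-\chi)b+O(\eps)\Big).
\end{align*}
The last factor is a polynomial in $\eps$ whose coefficients are smooth families of $2$-forms on $\Sigma$, parametrized by the compact manifold $P$. In particular the error is uniform in $S$. The leading term is at least $\chi a>0$. Hence, for small $\eps$, we have a cycle, and (b) holds.
\end{proof}

For $u=0$ this is Thurston's construction \cite{Thurston}. Mixed terms of a similar shape appear in Bourgeois' contact forms on products with a torus \cite{Bourgeois}. In the next proof, the lemma serves as a parametric substitute for Gompf's perturbation of a Lagrangian surface into a symplectic one \cite{Gompf}, with the difference that our surface is null-homologous.

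\begin{theorem}\label{thm:converse}
Let $M$ be a compact Poisson manifold, and let $N$ be any connected symplectic manifold of dimension at least six. The following are equivalent:
\begin{enumerate}[(a)]
\item $M$ has an invariant probability measure;
\item every complete compact Poisson transversal of $M\times N$ has a non-trivial homology class.
\end{enumerate}
If (a) fails, then (b) fails for a transversal diffeomorphic to the product of $M$ with a closed surface.
\end{theorem}
\begin{proof}
If $\mu\in\Prob(M)$, then (b) follows by applying Theorem \ref{thm:measure} to $\mu\otimes\vol_N$.

Assume that $\Prob(M)=\varnothing$. Lemma \ref{lem:HB}, with $\varphi=0$, gives a positive sum of brackets $u$. Lemma \ref{lem:surface}, with $s=0$ and $\chi=u$, gives cycles $(M\times\Sigma,\pr,\dd\lambda)$. Equip $T^*\Sigma$ with the differential of the tautological form. The map $(x,y)\mapsto\lambda_x(y)$ pulls the tautological form back to $\lambda$. Therefore
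\[Y=\{(x,\lambda_x(y)):x\in M,\ y\in\Sigma\}\subset M\times T^*\Sigma\]
is a complete Poisson transversal. Given a neighborhood $D$ of the zero section, $Y$ lies in $M\times D$ once $\eps$ is small.

We claim that some such $D$ embeds symplectically in a Darboux ball $B\subset N$. Since $T\Sigma\otimes\C$ is trivial, the Gromov--Lees theorem \cite{EM} gives a Lagrangian immersion $j:\Sigma\to\R^4$. We may take it generic, with finitely many double points. Choose $\psi\in C^{\infty}(\Sigma)$ such that $(j,\psi)$ is injective, and rescale $j$ and $\psi$ so that they are small. By Weinstein's neighborhood theorem, $j$ extends to a symplectic immersion $\widetilde{j}:D\to\R^4$. Pull $\psi$ back to $D$. Then
\[(\widetilde{j},\psi,0):D\longrightarrow\R^4\times\R^2\]
is a symplectic immersion which is injective on the zero section. After shrinking $D$, it is an embedding into $B\cap\R^6$. This proves the claim.

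So $Y$ is a complete Poisson transversal of $M\times N$ contained in $M\times B$. Its dimension is $\dim M+2$, and the twisted homology of $M\times B$ vanishes in that degree. Thus $[Y]=0$.
\end{proof}

When all leaves are dense, every nonempty Poisson transversal is complete. Hence:

\begin{corollary}
Let $M$ be a compact Poisson manifold all of whose leaves are dense. Then $M\times\R^6$ has the HNPT property if and only if $M$ has an invariant probability measure.
\end{corollary}

\subsection{The HNPT property without invariant measures}

The symplectic factor in Theorem \ref{thm:converse} cannot be omitted.

\begin{proposition}\label{pro:example}
There is a compact four-dimensional Poisson manifold, of constant rank two, which has the HNPT property and has no non-zero invariant measure.
\end{proposition}
\begin{proof}
By Agol's theorems \cite{Agol}, a closed hyperbolic $3$-manifold has a finite cover which fibres over the circle, and a finite cover whose fundamental group maps onto a non-abelian free group. Passing to a common cover, we obtain a closed oriented hyperbolic $3$-manifold $Q$, a fibration $t:Q\to\mathbb{S}^1$ with connected fibres, and a surjection of $\pi_1(Q)$ onto a Schottky group $\Gamma\subset\mathrm{PSL}_2(\R)$ of rank two.

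Let $\varrho:M\to Q$ be the associated flat circle bundle. Since $\Gamma$ is free, this oriented bundle is topologically trivial. So there is a closed $1$-form $\vartheta$ on $M$ with integral one over the circles. Foliate $M$ by the horizontal lifts of the fibres of $t$, and equip the leaves with the pullback of a $2$-form on $Q$ which is positive on these fibres. This defines a Poisson structure of rank two. We also write $t$ for $t\circ\varrho$.

Suppose that $\mu\in\Prob(M)$. Functions of $t$ are Casimirs, so multiplying $\mu$ by a non-negative one preserves invariance. By normalizing and passing to a weak limit, we obtain an invariant probability measure on $\varrho^{-1}(F)$, for a single fibre $F\subset Q$ of $t$. By Lemma \ref{lem:product}, applied in flat trivializations over discs in $F$, this gives a probability measure on the circle which is preserved by $\pi_1(F)$. But the image of $\pi_1(F)$ contains $[\Gamma,\Gamma]$, and hence contains two hyperbolic elements without common fixed points. These preserve no common probability measure. Thus $\Prob(M)=\varnothing$.

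A nonempty compact Poisson transversal is either $M$, whose class is non-zero, or a closed surface $Y$ transverse to the leaves. The normal bundle of the foliation is oriented by $\dd t$ followed by the direction of the circles. For a suitable orientation of $M$, the class $[Y]$ is that of $Y$ with the resulting orientation. We show that $\int_Y\dd t\wedge\vartheta>0$, and for this we may assume that $Y$ is connected.

The map $t|_Y$ is a submersion onto $\mathbb{S}^1$, so $Y$ is a torus. The image of $\pi_1(Y)$ in $\pi_1(Q)$ is abelian, and $t_*$ is non-zero on it. Since $Q$ is closed and hyperbolic, this image is infinite cyclic, and so $t_*$ is injective on it. Let $\gamma$ be a component of a fibre of $t|_Y$, lying over a fibre $F\subset Q$. It follows that $\varrho(\gamma)$ is null-homotopic in $Q$, and hence in $F$. So $\gamma$ lifts to a closed curve in the flat bundle $\widetilde F\times\mathbb{S}^1$ over the universal cover. The lift is positively transverse to the slices $\widetilde F\times\{z\}$. It therefore covers $\mathbb{S}^1$ with positive degree, and this degree is $\int_{\gamma}\vartheta$. By Fubini's theorem, $\int_Y\dd t\wedge\vartheta>0$.
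\end{proof}

\begin{remark}
We do not know whether Theorem \ref{thm:converse} holds for $N=\R^2$ or $N=\R^4$.
\end{remark}

\subsection{Subtracting Poisson transversals}

Classes of cycles can be added. We now show that they can also be subtracted, for as long as the invariant measures allow it. Lemma \ref{lem:surface} is used to gather volume around the transversals to be subtracted, and this volume is then removed by blowing up.

We need the following property of the symplectic blow-up \cite[Section 7.1]{MS}. Let $(W,\omega)$ be a symplectic manifold of finite volume and of dimension at least four, containing finitely many disjoint closed Darboux balls of total volume $v$. Then there are a symplectic manifold $(\widetilde W,\widetilde\omega)$ of volume $\vol(W)-v$ and a smooth proper map $p:\widetilde W\to W$ of degree one, which is a symplectomorphism over the complement of a small compact neighborhood of the balls. By Vitali's covering theorem, and by shrinking the balls, every $v\in(0,\vol(W))$ occurs.

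\begin{proposition}\label{pro:subtract}
Let $X_1,\ldots,X_l$ be disjoint, compact, framed Poisson transversals of positive codimension in a compact Poisson manifold $P$. Let $s\in\R$ and $t_1,\ldots,t_l>0$ be such that
\[c=s-\sum t_j\PD[X_j]\in\K(P).\]
Then $c$ is the class of a cycle which maps onto $P$.
\end{proposition}
\begin{proof}
By (NF), the $X_j$ have disjoint product neighborhoods $X_j\times B_j$, where the $B_j$ are open symplectic balls. For $\rho\in C_c^{\infty}(B_j)$, the form $\rho\,\vol_{B_j}$ extends by zero to a closed form on $P$. It represents $(\int\rho\,\vol_{B_j})\PD[X_j]$, and its pairing with $e^{\pi}$ is $\rho$. Hence, for $\mu\in\Prob(P)$,
\begin{equation}\label{eq:tube}
\int_P\rho\,\dd\mu=\Big(\int\rho\,\vol_{B_j}\Big)\,\tau_{\mu}(\PD[X_j]).
\end{equation}

Since $\K(P)$ is open, it contains $c-\delta(1+\sum\PD[X_j])$ for some $\delta>0$. Choose non-negative functions $\rho_j\in C_c^{\infty}(B_j)$, of integral $t_j+\delta$, such that $\rho_j$ is constant on a smaller open ball $B_j'$, and has integral larger than $t_j$ over $B_j'$. Put
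\[\chi=\delta+\sum\rho_j\in C^{\infty}(P).\]
By (\ref{eq:tube}), $\int(s-\chi)\,\dd\mu>0$ for all $\mu\in\Prob(P)$. So Lemma \ref{lem:HB} gives a sum of brackets $u$ with $\chi<s+u$. Choose $\theta<1$ such that $\theta\int_{B_j'}\chi\,\vol_{B_j}>t_j$ for all $j$, and let $(P\times\Sigma,\pr,\sigma)$ be the cycle given by Lemma \ref{lem:surface}.

By part (c) of that lemma, the Poisson manifold $P\times\Sigma$ contains, as disjoint open subsets, the Poisson products
\[X_j\times W_j,\qquad W_j=B_j'\times\mathrm{int}(\Delta),\]
where $(W_j,\omega_j)$ is symplectic of volume larger than $\eps^2t_j$. Let $p_j:\widetilde W_j\to W_j$ be a blow-up which decreases the volume by exactly $\eps^2t_j$. The closed form $\zeta_j=\widetilde\omega_j-p_j^*\omega_j$ has compact support. Replacing each $X_j\times W_j$ by $X_j\times\widetilde W_j$, we obtain a compact manifold $Z$, a surjection $p:Z\to P\times\Sigma$, and a closed form $\zeta=\sum\zeta_j$ on $Z$. Over $X_j\times W_j$ we have $p=\mathrm{id}\times p_j$. This map is transverse to the leaves $S\times W_j$, and the form induced on $S\times\widetilde W_j$ is $\omega_S+\widetilde\omega_j$. So $(Z,p,\zeta)$ is a cycle over $P\times\Sigma$.

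To compute its class, write $e^{\zeta}=1+\sum(e^{\zeta_j}-1)$, and note that $p_!(1)=1$. Since $W_j$ is diffeomorphic to a Euclidean space, the class $p_{j!}(e^{\zeta_j}-1)\in H_c^{\bullet}(W_j)$ is of top degree and is determined by its integral. As $\omega_j$ is exact, Stokes' theorem gives
\[\int_{\widetilde W_j}(e^{\zeta_j}-1)=\int_{\widetilde W_j}(e^{\zeta_j}-1)\,e^{p_j^*\omega_j}=\vol(\widetilde W_j)-\vol(W_j)=-\eps^2t_j.\]
The generator of $H_c^{\mathrm{top}}(W_j)$, pulled back to $X_j\times W_j$ and extended by zero, is $\PD[X_j\times\mathrm{pt}]=\PD[X_j]\cdot[b]$. Therefore
\[p_!(e^{\zeta})=1-\eps^2\sum t_j\,\PD[X_j]\cdot[b].\]
Since $[e^{\sigma}]=1+\eps^2s[b]$, the composite cycle over $P$ has class $\pr_!(e^{\sigma}p_!(e^{\zeta}))=\eps^2c$. It remains to scale it by $\eps^{-2}$.
\end{proof}

\subsection{The classes of complete Poisson transversals}

To apply Proposition \ref{pro:subtract}, we need a sufficient supply of framed transversals. Let $M$ be a compact connected Poisson manifold. Denote by $\mathcal{C}\subset H^{\ev}(M)$ the convex cone spanned by the classes $\cl(X)$ of the compact framed Poisson transversals $X\subset M\times N$, for all compact $N$. Taking $X=M\times\mathrm{pt}$, we see that $1\in\mathcal{C}$.

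\begin{lemma}\label{lem:framing}
The class of any connected cycle $(Z,f,\sigma)$ over $M$ lies in the closure of $\mathcal{C}$.
\end{lemma}
\begin{proof}
Embed $Z$ in $M\times N$, with $N$ compact. We identify isomorphism classes of symplectic and complex vector bundles in the usual way.

We first find a compact connected symplectic manifold $F$ and a map $h:Z\to F$ such that $NZ\oplus h^*TF$ is trivial. There is a map $h_0:Z\to G$ to a complex Grassmannian, with tautological bundle $U$, such that $NZ\oplus h_0^*U$ is trivial. Choose a complex vector bundle $V$ over $G$ such that $TG\oplus V$ is the sum of $U$ and a trivial bundle. Let $F=\mathbb{P}(V\oplus\C)$. As in \cite{Thurston}, make $F$ symplectic by adding to the K\"ahler form of $G$ a small multiple of a closed form which restricts to $\omega_{\FS}$ on the fibres. Along the section $\mathbb{P}(0\oplus\C)$, the symplectic vector bundle $TF$ is then isomorphic to $TG\oplus V$. So we can take for $h$ the composition of $h_0$ with this section.

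Now rescale the form on $F$ to $\delta\omega_F$. The conormal bundle of the graph of $h$ in $Z\times F$ consists of the covectors $(-h^*\xi,\xi)$, and on it the Poisson structure is
\[\pi_Z(h^*\xi,h^*\xi')+\delta^{-1}\pi_F(\xi,\xi').\]
For small $\delta$ this form is non-degenerate, and homotopic to $\pi_F$ through non-degenerate forms. So the graph is a Poisson transversal of $Z\times F$, with normal bundle isomorphic to $h^*TF$. It is therefore a framed Poisson transversal of $M\times N\times F$. Its class $f_!(e^{\sigma+\delta h^*\omega_F})$ tends to $\cl(Z)$ as $\delta\to0$.
\end{proof}

In the next proof, as in \cite{Le}, we use vector bundles whose first non-zero Chern class is prescribed.

\begin{lemma}\label{lem:interior}
The class $1$ is an interior point of $\mathcal{C}$.
\end{lemma}
\begin{proof}
Otherwise there is a non-zero linear functional $\phi$ on $H^{\ev}(M)$ which is non-negative on $\mathcal{C}$ and satisfies $\phi(1)=0$. Let $j$ be minimal such that $\phi$ is non-zero on $H^{2j}(M)$. Since $M$ is connected, $j\geq1$. Choose $x\in H^{2j}(M,\mathbb{Q})$ with $(-1)^j\phi(x)<0$.

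The Chern character is an isomorphism $K^0(M)\otimes\mathbb{Q}\simeq H^{\ev}(M,\mathbb{Q})$. So there is a complex subbundle $E\subset M\times\C^{n+1}$, of some rank $r\geq1$, with $\mathrm{ch}(E)=r+dx$ for a positive integer $d$. Let $1+s_1+s_2+\ldots$ be the inverse of its total Chern class. By Newton's identities, $s_j=(-1)^j(j-1)!\,d\,x$, and so $\phi(s_j)<0$.

Consider $\mathbb{P}(E)\subset M\times(\CP^n,\eps\omega_{\FS})$. Its conormal spaces project isomorphically onto those of the linear subspaces $\mathbb{P}(E_y)\subset\CP^n$, on which $\pi_{\FS}$ is non-degenerate. So $\pi+\eps^{-1}\pi_{\FS}$ is non-degenerate on them for small $\eps>0$. Thus $\mathbb{P}(E)$ is a connected cycle over $M$. The fibre integral of $[\omega_{\FS}]^{r-1+i}$ is the Segre class $s_i$, and therefore
\[\phi\big(\cl(\mathbb{P}(E))\big)=\sum_{i\geq j}\frac{\eps^{r-1+i}}{(r-1+i)!}\,\phi(s_i).\]
This is negative for small $\eps$, which contradicts Lemma \ref{lem:framing}.
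\end{proof}

We can now describe all the classes which occur.

\begin{theorem}\label{thm:cone}
Let $M$ be a compact Poisson manifold, and let $c\in H^{\ev}(M)$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\tau_{\mu}(c)>0$ for every invariant probability measure $\mu$ on $M$;
\item $c=\cl(Y)$ for a complete compact Poisson transversal $Y\subset M\times N$, for some compact connected symplectic manifold $N$.
\end{enumerate}
If $c$ is rational, one can take $N=\CP^n_k$ for some $n$ and $k$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:positive} shows that (b) implies (a). Assume (a). By Lemma \ref{lem:embed}, it is enough to find a complete cycle of class $c$. Since we can take sums of cycles over the components of $M$, we may assume that $M$ is connected.

By Lemma \ref{lem:interior}, $s-c\in\mathcal{C}$ for large $s\in\R$. So
\[c=s-\sum_{j=1}^lt_j\,\cl(X_j),\]
with $t_j>0$, and with $X_j\subset M\times N_j$ compact and framed, and $N_j$ compact. Put
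\[N=\mathbb{S}^2\times N_1\times\ldots\times N_l,\qquad P=M\times N.\]
Place $X_j$ in $P$ by fixing a point in each of the remaining factors, using different points of $\mathbb{S}^2$ for different $j$. The $X_j$ become disjoint framed Poisson transversals of $P$, of positive codimension, and their classes over $M$ are unchanged. Hence the class
\[c'=\frac{s}{\vol(N)}-\sum t_j\PD[X_j]\in H^{\ev}(P)\]
satisfies $\pr_!(e^{\omega_N}c')=c$. By Lemma \ref{lem:product} and (a), $c'\in\K(P)$. Proposition \ref{pro:subtract} gives a cycle of class $c'$ which maps onto $P$. Composing it with the cycle $(P,\pr,\omega_N)$ over $M$, we obtain a complete cycle over $M$ of class $c$. This proves (b).

Call a cycle rational if $[\sigma]$ is rational; its class is then rational too. By what we have proved and by perturbation, the classes of complete rational cycles are dense in the open set $\K(M)$. So any $c\in\K(M)$ lies in the interior of a simplex whose vertices are such classes. If $c$ is rational, its barycentric coordinates are positive rational numbers. Scaling by these numbers and taking the sum, we obtain a complete rational cycle of class $c$. By Lemma \ref{lem:embed}, it embeds in some $M\times\CP^n_k$.
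\end{proof}

For classes of pure degree, formula (\ref{eq:kunneth}) turns this into the following statement.

\begin{corollary}
Let $M^m$ be a compact Poisson manifold, and let $A\in H_{m-2q}(M,\ro_M)$ be rational. Then $\tau_{\mu}(\PD(A))>0$ for all $\mu\in\Prob(M)$ if and only if, for some $j\leq n$ and $k$, a positive multiple of $A\times[\CP^j]$ is the homology class of a complete compact Poisson transversal of $M\times\CP^n_k$.
\end{corollary}

\subsection{The general converse}

Finally, let $X$ be a nonempty compact Poisson transversal in a Poisson manifold $M$, which need not be compact. For an invariant probability measure $\nu$ of $(X,\pi_X)$, Poincar\'e duality turns the functional $\tau_{\nu}$ into a class
\[[\nu]\in\bigoplus_jH^{\dim X-2j}(X,\ro_X).\]
When $\nu$ is a smooth density, the components of $[\nu]$ are, up to non-zero constants, the classes of the forms $\iota_{\pi_X^j}\nu$ of \cite[Lemma 1]{FM}. Recall that the coorientation identifies $\ro_X$ with $\ro_M|_X$.

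\begin{theorem}\label{thm:general}
The following are equivalent:
\begin{enumerate}[(a)]
\item $X$ has an invariant probability measure $\nu$ such that $[\nu]$ is the restriction of a class in $H^{\bullet}(M,\ro_M)$;
\item for every connected symplectic manifold $N$, every complete compact Poisson transversal of $X\times N$ has a non-trivial homology class in $M\times N$;
\item the same holds for the manifolds $N=\CP^n_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K\subset H^{\ev}(X)$ consist of the classes whose Poincar\'e duals map to zero in $H_{\bullet}(M,\ro_M)$. It is a graded subspace, defined over $\mathbb{Q}$. Since $H^{\bullet}(M,\ro_M)$ is the dual of $H_{\bullet}(M,\ro_M)$, the class $[\nu]$ extends to $M$ if and only if $\tau_{\nu}$ vanishes on $K$.

Assume (a), and let $Y\subset X\times N$ be a complete compact Poisson transversal. If $[Y]$ vanishes in $M\times N$, then $\pr_*(e^{\omega_N}\cap[Y])$ vanishes in $M$, and so $\cl(Y)\in K$. But $\tau_{\nu}(\cl(Y))>0$ by Lemma \ref{lem:positive}, a contradiction. This proves (b), which clearly implies (c).

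Assume that (a) fails. Then $\{\tau_{\nu}|_K:\nu\in\Prob(X)\}$ is a compact convex subset of $K^*$, possibly empty, which does not contain $0$. By separation, the open subset $K\cap\K(X)$ of $K$ is nonempty, so it contains a rational class $c$. By Theorem \ref{thm:cone}, $c=\cl(Y)$ for a complete compact Poisson transversal $Y\subset X\times\CP^n_k$. All homogeneous components of $c$ lie in $K$. So, by (\ref{eq:kunneth}), $[Y]$ vanishes in $M\times\CP^n_k$, and (c) fails.
\end{proof}

Taking $N$ to be a point shows that (a) implies $[X]\neq0$. Under the hypothesis of Theorem \ref{thm:measure}, and in particular when $M$ is unimodular, (b) holds, as one sees by applying that theorem to $\mu\otimes\vol_N$. Thus (a) weakens the hypothesis of \cite[Theorem 1]{FM} exactly as far as the conclusion (b) permits.

\begin{remark}
The proof involves $M$ only through the map induced in homology by the inclusion of $X$. So Theorem \ref{thm:general} also holds for compact Poisson transversals in a Dirac manifold $(M,L)$, with $\ro_M$ replaced by the bundle $\ro_L$ of \cite{FM}.
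\end{remark}

\end{document}
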